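\documentclass[11pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\mid}{\mathrel{|}\allowbreak}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\p}{P}
\newcommand\s{\subseteq}
\newcommand\sq{\sqsubseteq}
\newcommand\br{\blacktriangleright}
\newcommand\cat{{}^\smallfrown}

\title{Powers of trees, by copying and by counting}
\author{Claude}
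\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short, self-contained proofs of the two main theorems of Brodsky, Rinot and Yadai on powers of trees:
\begin{itemize}
\item From $\diamondsuit^*(\omega_1)$, an $\aleph_1$-tree whose interval topology is perfectly normal and has a square that is not countably metacompact.
\item From a proxy principle that can be forced at any regular uncountable $\kappa$, a $\kappa$-Souslin tree whose derived trees are Souslin in dimension $n$ and special in dimension $n+1$.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}
A tree may be well behaved while its square is not.
Brodsky, Rinot and Yadai \cite{BRY26} exhibited this in two settings, one topological and one combinatorial.
The purpose of this note is to simplify the proofs of both of their theorems.

A space is \emph{countably metacompact (cmc)} iff each of its countable open covers has a point-finite open refinement.
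It is \emph{perfectly normal} iff it is normal and its closed sets are $G_\delta$; such a space is cmc.
Let $X_T$ denote a tree $T$ with its interval topology.
Devlin and Shelah \cite{DS79} related the separation properties of $X_T$ to the antichains of $T$,
and used $\diamondsuit^*(\omega_1)$ to build an $\mathbb R$-embeddable almost-Souslin tree.
Hanazawa \cite{Han83} showed that in any such tree all closed sets are $G_\delta$.
In the other direction, Fleissner \cite{Fle80} and Hanazawa \cite{Han83} obtained $\aleph_1$-trees that are not cmc from diamond principles.
The first theorem of \cite{BRY26} places the good behavior in a tree and the bad behavior in its square.

\begin{mainthm}[\cite{BRY26}]\label{thma}
Under $\diamondsuit^*(\omega_1)$, some $\aleph_1$-tree $T$ has all of the following properties:
\begin{itemize}
\item $T$ is $\mathbb R$-embeddable and almost-Souslin;
\item the space $X_T$ is perfectly normal;
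\item the space $(X_T)^2$ fails to be cmc.
\end{itemize}
\end{mainthm}

The original proof builds the tree together with an antichain in its square.
To leave room for that antichain, it maintains between any two levels a three-clause relation of \emph{coordination},
formulated in terms of maps called \emph{elevators}.
Perfect normality is then obtained by verifying property $\gamma$ of \cite{DS79} and quoting \cite{DS79,Han83}.

We retain from that proof the ladder system and the rule by which $\diamondsuit$ selects the antichain, and make two changes.
First, our tree is uniformly homogeneous,\footnote{This is a standard notion; see \cite[Definition~6.30]{BR21}.
Our nodes will be finite-to-one functions, an option that is also mentioned at the end of \cite[\S2.3]{BRY26}.}
and the two coordinates of a member of the antichain never agree on a final segment.
A pair can therefore be extended, avoiding the antichain, by \emph{copying} one and the same function onto both coordinates.
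This removes elevators and coordination altogether: at a limit level we construct a single pair of branches.
Second, we show directly that every open set is a countable union of clopen sets, so no theorem about tree topologies is needed.

The second theorem concerns Souslin trees with special powers.
These go back to Jensen and Johnsbr{\aa}ten \cite{JJ74} at $\aleph_1$, and to Abraham, Shelah and Solovay \cite{ASS87} at successors of singulars.
For higher dimensions see \cite{Kru20,MP25} at $\aleph_1$, and \cite[\S6]{BRY25} at all successor cardinals.
The next theorem covers inaccessibles as well.

\begin{mainthm}[\cite{BRY26}]\label{thmb}
Let $\kappa$ be regular and uncountable.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\p_{<}(\kappa,2,{\sq},\kappa)$ is forced by some ${<}\kappa$-strategically-closed poset of cardinality $\kappa^{<\kappa}$.
\item Assume $\p_{<}(\kappa,2,{\sq},\kappa)$, and let $0<n<\omega$.
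Then there is a $\kappa$-Souslin tree whose $n$-derived trees are all Souslin and whose $(n+1)$-derived trees are all special.
\end{enumerate}
\end{mainthm}

For Clause~(1), we use the poset of \cite[\S3]{BRY26} with a $\diamondsuit$-sequence added to the conditions.
A single descending sequence, stopped at its first fixed point, gives all the required guessing, and no postprocessing of the generic object is needed.

In \cite{BRY26}, Clause~(2) is proved by rerunning the construction of \cite[Theorem~6.11]{BRY25},
in which a specializing map is built along with the tree.
We also follow the microscopic approach of \cite{BR17}, and our level-to-level maps descend from those of \cite{ASS87,BRY25}.
However, no specializing map is carried through our recursion. We maintain one \emph{counting} condition, and specialness is read off at the end.
The tree of \cite[\S4]{BRY26} has some extra features (it is slim, prolific and club-regressive) that are not part of Theorem~\ref{thmb} and that we do not pursue.

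\subsection{Notation and conventions}
Throughout, $\kappa$ is regular and uncountable, $H_\kappa$ is the family of sets of hereditary size less than $\kappa$, and limit ordinals are nonzero.
For a set of ordinals $C$, $\acc(C)$ consists of the nonzero $\alpha\in C$ with $\sup(C\cap\alpha)=\alpha$, and $\nacc(C):=C\setminus\acc(C)$.

The trees we build are sets of functions on ordinals, closed under initial segments and ordered by inclusion.
The \emph{height} of a node is its domain, and $T_\alpha$ is the set of nodes of height $\alpha$.
A \emph{$\kappa$-tree} has height $\kappa$ and levels of size less than $\kappa$.
For a tuple $t$ of nodes of the same height, $\dom(t)$ is that height, and $\s$, $\restriction$ and unions are understood coordinatewise.
If $Y$ is a set of nodes or of tuples, then $Y\restriction\beta:=\{t\in Y\mid\dom(t)<\beta\}$.

We use diamond in the following standard form.

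\begin{fact}\label{diamond}
If $\diamondsuit(\kappa)$ holds, then there is a sequence $\langle(v_\beta,\Omega_\beta)\mid\beta<\kappa\rangle$ such that,
for every $v\in H_\kappa$ and every $\s$-increasing continuous sequence $\langle Z_\beta\mid\beta<\kappa\rangle$ of elements of $H_\kappa$,
stationarily many $\beta$ satisfy $(v_\beta,\Omega_\beta)=(v,Z_\beta)$.
\end{fact}
\begin{proof}
By $\diamondsuit(\kappa)$, there are a bijection $\phi:\kappa\to H_\kappa$ and sets $A_\beta$ such that every $A\s H_\kappa$ satisfies $A\cap\phi[\beta]=A_\beta$ stationarily often.
When $A_\beta$ has the form $\{(0,v)\}\cup(\{1\}\times\Omega)$, put $(v_\beta,\Omega_\beta):=(v,\Omega)$; otherwise choose this pair arbitrarily.
Given $v$ and the $Z_\beta$'s, the set $A:=\{(0,v)\}\cup(\{1\}\times\bigcup_{\beta<\kappa}Z_\beta)$ satisfies
$A\cap\phi[\beta]=\{(0,v)\}\cup(\{1\}\times Z_\beta)$ for club many $\beta$.
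\end{proof}

\subsection{Organization of this paper}
Theorem~\ref{thma} is proved in Section~\ref{seca}, and the two clauses of Theorem~\ref{thmb} in Sections \ref{secb1} and~\ref{secb2}.
The proofs are independent of each other, and none relies on a result of \cite{BRY25} or \cite{BRY26}.

\section{Theorem~\ref{thma}}\label{seca}
In this section, trees are subsets of ${}^{<\omega_1}\omega$, and $T^2:=\bigcup_{\alpha<\omega_1}T_\alpha\times T_\alpha$.
We speak of \emph{successor nodes} and \emph{limit nodes} according to their height.
An $\aleph_1$-tree is \emph{$\mathbb R$-embeddable} iff it carries a strictly increasing real-valued function,
and it is \emph{almost-Souslin} iff the heights of the members of any antichain form a nonstationary set.

For nodes $x\s y$, let $[x,y]:=\{z\mid x\s z\s y\}$.
The intervals $[x,y]$ in which $x$ is not a limit node form a base for the \emph{interval topology}, and $X_T$ is the resulting space.
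Thus $z$ is an accumulation point of $X\s T$ iff $z$ is a limit node and $z\restriction\tau\in X$ for cofinally many $\tau<\dom(z)$.
In particular, points and basic intervals are closed.

\subsection{Cones and perfect normality}
\begin{defn}
For $k<\omega$, write $x\le_k y$ iff $x\s y$ and $y(\xi)\ge k$ for all $\xi\in\dom(y)\setminus\dom(x)$.
For pairs, $\le_k$ is read coordinatewise.
A \emph{cone} of $T$ is a set of the form
$$U(u,k):=\{y\in T\mid u\le_k y\},$$
where $u\in T$ is a successor node and $k<\omega$.
\end{defn}

A cone $U(u,k)$ contains its accumulation points, and it contains $[u,y]$ whenever it contains $y$. So cones are clopen.

\begin{defn}
An $\aleph_1$-tree $T$ has the \emph{cone property} iff for every $X\s T$ there is a club $D\s\omega_1$ such that
every node with height in $D$ is either an accumulation point of $X$ or a member of a cone disjoint from $X$.
\end{defn}

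\begin{lemma}\label{conelemma}
Let $T$ be an $\aleph_1$-tree of finite-to-one functions that has the cone property.
Then $T$ is $\mathbb R$-embeddable and almost-Souslin, and $X_T$ is perfectly normal.
\end{lemma}
\begin{proof}
Put $c_m(x):=|x^{-1}\{m\}|$. Passing to a proper extension of $x$ raises one of these integers and lowers none.
Hence $x\mapsto\sum_{m<\omega}2^{-m}(1-2^{-c_m(x)})$ is strictly increasing.
Also, the successor nodes $u$ with a given last value $m$ and a given value of $c_m(u)$ form an antichain.
So the successor nodes are covered by countably many antichains.

An antichain $X$ has no accumulation points, so none of its members has height in the club provided for $X$. Thus $T$ is almost-Souslin.

Now let $W\s T$ be open, and let $D$ be the club provided for the closed set $T\setminus W$.
For each nonempty $z\in W$, choose a clopen set $N_z$ with $z\in N_z\s W$, whose least element is a successor node $u_z$, as follows:
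\begin{itemize}[label=$\br$]
\item If $\dom(z)\in D$, let $N_z$ be a cone.
\item Otherwise, let $N_z$ be an interval $[u_z,z]$ with $\dom(u_z)>\sup(D\cap\dom(z))$.
\end{itemize}
In the second case, $\dom(z)<\min(D\setminus\dom(u_z))$. Therefore, for each successor node $u$, the family $\{N_z\mid u_z=u\}$ is countable.
List it as $\langle N_{u,l}\mid l<\omega\rangle$, padding with empty sets.

Let $S$ be an antichain of successor nodes and let $l<\omega$.
If an interval $[\emptyset,y]$ meets $N_{u,l}$, then $u\s y$, and this holds for at most one $u\in S$.
So $\langle N_{u,l}\mid u\in S\rangle$ is a locally finite family of clopen sets, and its union is clopen.
As $\{\emptyset\}$ is clopen too, $W$ is the union of countably many clopen sets $K_m$.

The function $\varphi_W:=\sum_{m<\omega}2^{-m}\chi_{K_m}$ is continuous and vanishes exactly off $W$.
Hence closed sets are $G_\delta$, and two disjoint closed sets with complements $W,W'$ are separated by $\varphi_W/(\varphi_W+\varphi_{W'})$.
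\end{proof}

\subsection{The construction}
Like \cite[\S2.4]{BRY26}, we need only the following consequence of $\diamondsuit^*(\omega_1)$.

\begin{fact}\label{ladder}
$\diamondsuit^*(\omega_1)$ implies $\diamondsuit(\omega_1)$, as well as:
\begin{itemize}
\item[$(\dagger)$] there are cofinal sets $C_\alpha\s\alpha$ of order-type $\omega$, for $\alpha\in\acc(\omega_1)$,
such that every uncountable $B\s\omega_1$ satisfies $\sup(C_\alpha\cap B)=\alpha$ for club many $\alpha$.
\end{itemize}
\end{fact}
\begin{proof}
The first implication is Kunen's theorem; see \cite[\S II.7]{Kun80}.
For the second, let $\langle\mathcal A_\alpha\mid\alpha<\omega_1\rangle$ be a $\diamondsuit^*$-sequence.
As $\mathcal A_\alpha$ is countable, we can choose $C_\alpha$ to have infinite intersection with each cofinal subset of $\alpha$ in $\mathcal A_\alpha$.
If $B$ is uncountable, then $B\cap\alpha$ is such a set for club many $\alpha$.
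\end{proof}

\begin{defn}[Copying]
For nodes $x,y$ with $\dom(x)\le\dom(y)$, let $x*y$ be the function on $\dom(y)$ that agrees with $x$ on $\dom(x)$ and with $y$ elsewhere.
For a pair $s=(s^0,s^1)$ of height at most $\dom(y)$, let $s*y:=(s^0*y,s^1*y)$.
\end{defn}

By Lemma~\ref{conelemma} and Fact~\ref{ladder}, Theorem~\ref{thma} follows from the next theorem.

\begin{thm}
Assume $\diamondsuit(\omega_1)$ and $(\dagger)$.
Then there is an $\aleph_1$-tree $T$ of finite-to-one functions such that $T$ has the cone property and $(X_T)^2$ is not cmc.
\end{thm}
\begin{proof}
Take $\langle\Omega_\beta\mid\beta<\omega_1\rangle$ from Fact~\ref{diamond} and the ladders $C_\alpha$ from $(\dagger)$. We may assume $0\in C_\alpha$.

We define the levels $T_\alpha$ by recursion.
At each limit $\alpha$ we also define a pair $a_\alpha=(a^0_\alpha,a^1_\alpha)\in T_\alpha\times T_\alpha$, and we may give it a \emph{color} $m<\omega$.
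Call $t\in T^2$ \emph{live} iff there is no colored $a_\alpha$ with $a_\alpha\s t$. We maintain:
\begin{enumerate}[label=(\alph*)]
\item\label{ra} $T_\alpha$ is a nonempty countable set of finite-to-one functions on $\alpha$, whose proper initial segments lie in the earlier levels;
\item\label{rb} $x*y\in T_\alpha$ for all $x\in T\restriction\alpha$ and $y\in T_\alpha$;
\item\label{rc} for limit $\alpha$, all proper initial segments of $a_\alpha$ are live, and $a^0_\alpha(\xi)\neq a^1_\alpha(\xi)$ for cofinally many $\xi<\alpha$.
\end{enumerate}
Let $T_0:=\{\emptyset\}$ and $T_{\alpha+1}:=\{x\cat\langle m\rangle\mid x\in T_\alpha,\ m<\omega\}$. This preserves \ref{ra} and~\ref{rb}.
The following claim applies to the levels already constructed, and is the only extension lemma we need.

\begin{claim}\label{copy}
Let $s$ be a live pair and let $\gamma\ge\dom(s)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
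\item For every $y\in T_\gamma$, the pair $s*y$ is live.
\item For every $k<\omega$, there is a live pair $t$ of height $\gamma$ with $s\le_k t$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) By \ref{rb}, $s*y\in T^2$. A colored $a_\beta\s s*y$ would have $\beta>\dom(s)$, since $s$ is live.
Its coordinates would then agree on $[\dom(s),\beta)$, contrary to \ref{rc}.

(2) Take any $y\in T_\gamma$. Changing its value at some $\xi$ to $k$ yields $((y\restriction\xi)\cat\langle k\rangle)*y$, which is again in $T_\gamma$.
As $y$ is finite-to-one, after finitely many changes all of its values are at least $k$. Then $t:=s*y$ works.
\end{proof}

Suppose that $\alpha$ is a limit, and enumerate $C_\alpha$ increasingly as $\langle\beta_k\mid k<\omega\rangle$.
We define live pairs $s_k$ of height $\beta_k$, starting with $s_0:=(\emptyset,\emptyset)$. Given $s_k$:
\begin{itemize}
\item Let $t_k$ be a live pair in $\Omega_{\beta_{k+1}}\cap(T^2\restriction\beta_{k+1})$ with $s_k\le_k t_k$, if there is one. Otherwise, let $t_k:=s_k$.
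\item Append $k$ to the first coordinate of $t_k$ and $k+1$ to the second. The result is live, since colored pairs have limit height.
Use Claim~\ref{copy}(2) to $\le_k$-extend it to a live pair $s_{k+1}$ of height $\beta_{k+1}$.
\end{itemize}
Put $a_\alpha:=\bigcup_{k<\omega}s_k$ and
$$T_\alpha:=\{x*a^i_\alpha\mid x\in T\restriction\alpha,\ i<2\}.$$
Clause~\ref{rc} holds by construction. Since $s_k\le_k a_\alpha$ for all $k$, both coordinates of $a_\alpha$ are finite-to-one.
Clause~\ref{ra} now follows from \ref{rb} at the earlier levels.
So does \ref{rb}, because $x'*(x*a^i_\alpha)$ equals either $(x'*x)*a^i_\alpha$ or $x'*a^i_\alpha$.

Finally, if $\Omega_\alpha$ is a function from $T^2\restriction\alpha$ to $\omega$,
and some $m$ satisfies $\Omega_\alpha(a_\alpha\restriction\tau)=m$ for cofinally many $\tau<\alpha$, then color $a_\alpha$ with the least such $m$.
Otherwise, leave $a_\alpha$ uncolored, so that it is live. This completes the construction.

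Both properties of $T$ will be derived from the following dichotomy.

\begin{claim}\label{dichotomy}
For every $Y\s T^2$, club many $\alpha\in\acc(\omega_1)$ satisfy one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{di} $a_\alpha\restriction\tau\in Y$ for cofinally many $\tau<\alpha$;
\item\label{dii} there are $\tau<\alpha$ and $k<\omega$ such that $a_\alpha\restriction\tau\le_k a_\alpha$, and no live $t\in Y$ satisfies $a_\alpha\restriction\tau\le_k t$.
\end{enumerate}
\end{claim}
\begin{proof}
For club many $\beta$, whenever $k<\omega$ and a pair in $T^2\restriction\beta$ has a live $\le_k$-extension in $Y$, it has one in $Y\restriction\beta$.
Let $B$ be the stationary set of such $\beta$ for which also $\Omega_\beta=Y\restriction\beta$.
By $(\dagger)$, it suffices to consider an $\alpha$ with $\sup(C_\alpha\cap B)=\alpha$.
Use the notation of stage $\alpha$, and suppose that \ref{dii} fails.
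Then every $s_k$ has a live $\le_k$-extension in $Y$.
So $t_k\in Y$ for each of the infinitely many $k$ with $\beta_{k+1}\in B$, and \ref{di} holds.
\end{proof}

\begin{claim}
$T$ has the cone property.
\end{claim}
\begin{proof}
Let $X\s T$. For $x\in T$ and $i<2$, put
$$Y_{x,i}:=\{t\in T^2\mid\dom(t)\ge\dom(x)\ \&\ x*t^i\in X\}.$$
By a diagonal intersection, there is a club $D$ of limit ordinals $\alpha$ at which the dichotomy holds for all $Y_{x,i}$ with $x\in T\restriction\alpha$ and $i<2$.
Let $\alpha\in D$ and $z\in T_\alpha$, say $z=x*a^i_\alpha$.

$\br$ If $Y_{x,i}$ satisfies \ref{di}, then $z$ is an accumulation point of $X$.

$\br$ Otherwise, take $\tau$ and $k$ as in \ref{dii}. Increasing $\tau$ preserves \ref{dii}, so assume that $\tau$ is a successor ordinal above $\dom(x)$.
Put $s:=a_\alpha\restriction\tau$ and $u:=z\restriction\tau=x*s^i$. Then $z\in U(u,k)$.
Suppose that $y\in U(u,k)\cap X$. By Claim~\ref{copy}(1), $t:=s*y$ is a live $\le_k$-extension of $s$.
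But $x*t^i=u*y=y$, so $t\in Y_{x,i}$, contradicting \ref{dii}. Thus the cone $U(u,k)$ misses $X$.
\end{proof}

\begin{claim}
$(X_T)^2$ is not cmc.
\end{claim}
\begin{proof}
Let $A_m$ be the set of pairs of color $m$. By \ref{rc}, $A:=\bigcup_{m<\omega}A_m$ is an antichain in $T^2$.
An open set of the form $[\emptyset,x]\times[\emptyset,y]$ meets $T^2$ in a chain, so it contains at most one point of $A$.
Hence every subset of $A$ is closed in $(X_T)^2$, and the complements of the sets $A\setminus A_m$ form a countable open cover.

Suppose that $\mathcal V$ is a point-finite open refinement of this cover.
Let $O_m\supseteq A_m$ be the union of the members of $\mathcal V$ that meet $A_m$.
No member of $\mathcal V$ meets two of the $A_m$'s, so each point lies in only finitely many of the $O_m$'s.
Define $f:T^2\to\omega$ by $f(t):=\min\{m\mid t\notin O_m\}$.
Pick a limit $\alpha$ such that $\Omega_\alpha$ is the restriction of $f$ to $T^2\restriction\alpha$,
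and the dichotomy holds at $\alpha$ for $f^{-1}\{m\}$ for every $m<\omega$.

$\br$ Suppose that $a_\alpha$ is uncolored, and let $m:=f(a_\alpha)$.
Then $a_\alpha$ is itself a live member of $f^{-1}\{m\}$, so \ref{dii} fails for this set.
Hence \ref{di} holds, and $a_\alpha$ would have been colored.

$\br$ Suppose that $a_\alpha$ has color $m$. Then $a_\alpha\in O_m$, so $a_\alpha\restriction\tau\in O_m$ for all large enough $\tau<\alpha$.
But cofinally many $\tau<\alpha$ satisfy $f(a_\alpha\restriction\tau)=m$, and hence $a_\alpha\restriction\tau\notin O_m$.

Both cases are contradictory.
\end{proof}
The theorem follows.
\end{proof}

\section{Clause~(1) of Theorem~\ref{thmb}}\label{secb1}

\begin{defn}[{\cite[\S3]{BRY26}}]\label{proxy}
$\p_<(\kappa,2,{\sq},\kappa)$ is the conjunction of $\diamondsuit(\kappa)$ with the existence of a sequence $\langle C_\alpha\mid\alpha<\kappa\rangle$,
where each $C_\alpha$ is a closed subset of $\alpha$ with $\sup(C_\alpha)=\sup(\alpha)$, such that:
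\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{p1} for some club $D\s\acc(\kappa)$, $\otp(C_\beta\cap\alpha)<\alpha$ whenever $\alpha\in D$ and $\alpha<\beta<\kappa$;
\item\label{p2} $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha\in\acc(C_\beta)$;
\item\label{p3} given cofinal sets $B_\iota\s\kappa$ for $\iota<\kappa$, stationarily many $\alpha$ satisfy $\sup(\nacc(C_\alpha)\cap B_\iota)=\alpha$ for all $\iota<\alpha$.
\end{enumerate}
\end{defn}

A poset is \emph{${<}\kappa$-strategically-closed} iff, for every $\sigma<\kappa$, Player~II has a strategy that always provides a legal move in the following game.
The two players build a descending sequence of length $\sigma$, with II moving at the even stages, limits included, and opening with the greatest condition.
Such a poset adds no sequences of ordinals of length less than $\kappa$, so it keeps $\kappa$ regular.

\begin{defn}
A condition in $\mathbb P$ is a pair $p=(\langle(C^p_\alpha,A^p_\alpha)\mid\alpha\le\gamma^p\rangle,D^p)$, with $\gamma^p<\kappa$, such that:
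\begin{itemize}
\item $C^p_\alpha$ is a closed subset of $\alpha$ with $\sup(C^p_\alpha)=\sup(\alpha)$, and $A^p_\alpha\s\alpha$;
\item $D^p$ is a closed subset of $\gamma^p+1$ consisting of limit ordinals;
\item if $\alpha\in\acc(C^p_\beta)$, then $C^p_\alpha=C^p_\beta\cap\alpha$, and if in addition $\alpha\in D^p$, then $\otp(C^p_\alpha)<\alpha$.
\end{itemize}
Let $q\le p$ iff the sequence of $q$ extends that of $p$ and $D^q\cap(\gamma^p+1)=D^p$.
\end{defn}

The greatest condition is the one with $\gamma^p=0$.
For any $p$ and any limit $\gamma\in(\gamma^p,\kappa)$, there is $q\le p$ with $\gamma^q=\gamma\in D^q$:
put $D^q:=D^p\cup\{\gamma\}$ and $C^q_\alpha:=\alpha\setminus\gamma^p$ for $\gamma^p<\alpha\le\gamma$, and choose the new sets $A^q_\alpha$ arbitrarily.
Since $\mathbb P\s H_\kappa$ and every bounded subset of $\kappa$ occurs in a condition, $|\mathbb P|=2^{<\kappa}=\kappa^{<\kappa}$.

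\begin{defn}
A \emph{run} is a sequence $\langle(p_i,\xi_i)\mid i<j\rangle$ in which the $p_i$'s are descending conditions and:
\begin{itemize}
\item $\xi_0=\gamma^{p_0}$, and $\gamma^{p_i}<\xi_{i+1}\le\gamma^{p_{i+1}}$ whenever $i+1<j$;
\item for limit $i<j$, $\xi_i=\gamma^{p_i}=\sup_{l<i}\xi_l$ and $C^{p_i}_{\xi_i}=\{\xi_l\mid l<i\}$.
\end{itemize}
\end{defn}
The map $i\mapsto\xi_i$ is strictly increasing and continuous. In particular, $i\le\xi_i$.

\begin{lemma}\label{run}
Consider a run of limit length $j<\kappa$ such that $i<\xi_i$ for every limit $i<j$.
Put $\xi_j:=\sup_{i<j}\xi_i$, and let $A\s\xi_j$.
Then the run can be continued by $(p_j,\xi_j)$ for some condition $p_j$ with $A^{p_j}_{\xi_j}=A$.
\end{lemma}
\begin{proof}
Take the union of the sequences of the $p_i$'s, and append the entry $(\{\xi_i\mid i<j\},A)$ at $\xi_j$.
Let $D^{p_j}:=\bigcup_{i<j}D^{p_i}\cup\{\xi_j\}$.
Only the last requirement on a condition, for $\beta=\xi_j$, needs checking.
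An element of $\acc(C^{p_j}_{\xi_j})$ is $\xi_i$ for a limit $i<j$.
Then $C^{p_j}_{\xi_j}\cap\xi_i=C^{p_i}_{\xi_i}$, and this set has order-type $i<\xi_i$.
\end{proof}

\begin{thm}
$\mathbb P$ is ${<}\kappa$-strategically-closed and forces $\p_<(\kappa,2,{\sq},\kappa)$.
\end{thm}
\begin{proof}
In the game of length $\sigma<\kappa$, II makes her own moves $p_i$ into a run.
At a successor step she extends I's last move to some $p_{i+1}$ with $\xi_{i+1}:=\gamma^{p_{i+1}}>\max\{\sigma,\gamma^{p_i}\}$.
As $\xi_1>\sigma$, Lemma~\ref{run} provides her move at every limit stage.

The generic filter gives a sequence $\langle(C_\alpha,A_\alpha)\mid\alpha<\kappa\rangle$ and a club $D$.
Clause~\ref{p2} of Definition~\ref{proxy} is built into the conditions. So is Clause~\ref{p1} in the case $\alpha\in\acc(C_\beta)$;
in the other case, $C_\beta\cap\alpha$ is bounded in $\alpha$ and there is nothing to prove.

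We verify Clause~\ref{p3} and $\diamondsuit(\kappa)$ together.
Suppose that $p_0$ forces that $\dot E$ is a club in $\kappa$, that $\dot X\s\kappa$, and that $\dot B_\iota$ is cofinal in $\kappa$ for each $\iota<\kappa$.
Fix $\pi:\kappa\to\kappa$ that takes each value cofinally often.
Let $F$ be a club of ordinals $\alpha$ such that $\pi^{-1}\{\iota\}\cap\alpha$ is cofinal in $\alpha$ for all $\iota<\alpha$.
Build a run starting from $p_0$, as follows.
\begin{itemize}[label=$\br$]
\item Given $p_i$, choose $p_{i+1}\le p_i$ and ordinals $\gamma^{p_i}<\epsilon_i<\xi_{i+1}\le\gamma^{p_{i+1}}$ such that
$p_{i+1}$ decides $\dot X\cap\gamma^{p_i}$, and forces $\epsilon_i\in\dot E\cap F$ and $\xi_{i+1}\in\dot B_{\pi(i)}$.
\item At a limit $j$, apply Lemma~\ref{run}, taking for $A$ the union of the decided initial segments of $\dot X$.
If $\xi_j=j$, then stop.
\end{itemize}
The lemma applies for as long as we have not stopped.
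We do stop at some $j<\kappa$, since a strictly increasing continuous map from $\kappa$ to $\kappa$ fixes a limit ordinal.
The $\epsilon_i$'s are cofinal in $j$, so $p_j$ forces $j\in\dot E\cap F$. It also forces $\dot X\cap j=A_j$.
Finally, let $\iota<j$. As $j\in F$, cofinally many $i<j$ satisfy $\pi(i)=\iota$,
and for each of them $p_j$ forces $\xi_{i+1}\in\nacc(C_j)\cap\dot B_\iota$.
By density, Clause~\ref{p3} holds and $\langle A_\alpha\mid\alpha<\kappa\rangle$ is a $\diamondsuit(\kappa)$-sequence.
\end{proof}

\section{Clause~(2) of Theorem~\ref{thmb}}\label{secb2}
A $\kappa$-tree is \emph{Souslin} iff it has no chain or antichain of size $\kappa$.

\begin{defn}
Let $T^{(n)}$ be the set of $n$-tuples of distinct nodes of $T$ of the same height.
For $\vec w\in T^{(n)}$, let $T(\vec w)$ be the set of elements of $T^{(n)}$ comparable with $\vec w$.
The trees $T(\vec w)$ are the \emph{$n$-derived trees} of $T$.
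\end{defn}

\begin{defn}[Todor\v{c}evi\'c \cite{Tod87}]
A tree $S$ of height $\kappa$ is \emph{special} iff some $g:S\to S$ sends each non-minimal node strictly below itself,
and each fiber of $g$ is a union of fewer than $\kappa$ antichains.
\end{defn}

\begin{thm}
Assume $\p_<(\kappa,2,{\sq},\kappa)$, and let $0<n<\omega$.
Then there is a $\kappa$-Souslin tree $T\s{}^{<\kappa}2$ with Souslin $n$-derived trees and special $(n+1)$-derived trees.
\end{thm}
\begin{proof}
Fix $\langle C_\alpha\mid\alpha<\kappa\rangle$ and $D$ as in Definition~\ref{proxy},
a sequence $\langle(v_\beta,\Omega_\beta)\mid\beta<\kappa\rangle$ as in Fact~\ref{diamond},
and a well-ordering of $H_\kappa$, to which the word ``least'' will refer.

Let $T_0:=\{\emptyset\}$ and $T_{\alpha+1}:=\{x\cat\langle j\rangle\mid x\in T_\alpha,\ j<2\}$.
At a limit $\alpha$, we shall extend each node $x$ with height in $C_\alpha$ to a branch $b^\alpha_x:\alpha\to2$, and let $T_\alpha$ consist of these branches.
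By induction, $|T_\alpha|\le|\alpha|+\aleph_0$. The \emph{origin} of a node $y$ of limit height $\alpha$ is
$$r(y):=\min\{\gamma\in C_\alpha\mid y=b^\alpha_{y\restriction\gamma}\}.$$

For $\delta\le\alpha$, a \emph{lift} is a map $e:T_\delta\to T_\alpha$ with $x\s e(x)$ for all $x$.
Call it \emph{sparse} iff, for every limit $\beta\in(\delta,\alpha]$,
$$|\{x\in T_\delta\mid r(e(x)\restriction\beta)\le\delta\}|\le n.$$
Lifts are injective, so a composition of sparse lifts is sparse. Every lift from $T_\delta$ to $T_{\delta+1}$ is vacuously sparse.
Our induction hypothesis is:
\begin{itemize}
\item[$(*)_\alpha$] If $\delta\le\alpha$, and $F\s T_\alpha$ consists of at most $n$ nodes with distinct restrictions to $\delta$,
then there is a sparse lift $e:T_\delta\to T_\alpha$ with $F\s\im(e)$.
\end{itemize}
The case $\delta=\alpha$ is trivial, and $(*)_{\alpha+1}$ follows from $(*)_\alpha$ by composing with a one-step lift.
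Similarly, by applying $(*)_\alpha$ to $\delta+1$ and precomposing with a one-step lift, we get:
\begin{itemize}
\item[$(**)_\alpha$] If moreover $\delta<\alpha$ and $j<2$, then we may require $e(x)(\delta)=j$ for every $x\in T_\delta$ that is not below a member of $F$.
\end{itemize}

Suppose that $\alpha$ is a limit and $(*)_\beta$ holds for all $\beta<\alpha$.
For $\delta\in C_\alpha$, write $\delta'$ for the next element of $C_\alpha$.
By recursion along $C_\alpha$, we define sparse lifts $e^\alpha_\delta:T_\delta\to T_{\delta'}$ and the initial segments of the branches $b^\alpha_x$.
The branch $b^\alpha_x$ starts with $x$, satisfies
$$b^\alpha_x\restriction\delta'=e^\alpha_\delta(b^\alpha_x\restriction\delta)\quad\text{for all }\delta\in C_\alpha\setminus\dom(x),$$
and is obtained by taking unions at limit steps. The lift $e^\alpha_\delta$ is chosen as follows.
\begin{itemize}[label=$\br$]
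\item Suppose that $v_{\delta'}$ is a tuple $(x_0,\dots,x_{n-1})\in T^{(n)}$ with height in $C_\alpha\cap(\delta+1)$,
and that some element of $T^{(n)}$ of height $\delta'$ extends both
$\langle(b^\alpha_{x_i}\restriction\delta)\cat\langle0\rangle\mid i<n\rangle$ and a member of $\Omega_{\delta'}\cap T^{(n)}$.
Let $F^\alpha_\delta$ be the set of entries of the least such element.
\item Otherwise, let $F^\alpha_\delta:=\emptyset$.
\end{itemize}
The members of $F^\alpha_\delta$ have distinct restrictions to $\delta$ and take the value $0$ at $\delta$.
So, by $(**)_{\delta'}$, we may let $e^\alpha_\delta$ be the least sparse lift $e:T_\delta\to T_{\delta'}$ such that $F^\alpha_\delta\s\im(e)$ and $e(x)(\delta)=0$ for all $x\in T_\delta$.

If $\beta\in\acc(C_\alpha)$, then $C_\alpha\cap\beta=C_\beta$, so the recursion below $\beta$ repeats that of stage $\beta$.
Hence the union taken at $\beta$ is $b^\beta_x$, which belongs to $T_\beta$, and the recursion goes through.
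This defines $T_\alpha$. For all $y\in T_\alpha$ and $\delta\in C_\alpha$ with $\delta\ge r(y)$, we have
\begin{equation}\label{tail}
y=b^\alpha_{y\restriction\delta},\qquad y\restriction\delta'=e^\alpha_\delta(y\restriction\delta),\qquad y(\delta)=0.
\end{equation}

\begin{claim}\label{count}
Let $\beta<\alpha$ be a limit ordinal outside $\acc(C_\alpha)$, and let $\gamma\in C_\alpha\cap\beta$.
Then at most $n$ nodes of $T_\beta$ both have origin $\le\gamma$ and lie below a node of $T_\alpha$ of origin $\le\gamma$.
\end{claim}
\begin{proof}
Let $\delta:=\max(C_\alpha\cap\beta)$, so that $\gamma\le\delta<\beta\le\delta'$.
By \eqref{tail}, each such node $u$ equals $e^\alpha_\delta(u\restriction\delta)\restriction\beta$, and $r(u)\le\delta$.
Now use that $e^\alpha_\delta$ is sparse.
\end{proof}

\begin{claim}
$(*)_\alpha$ holds.
\end{claim}
\begin{proof}
Given $\delta<\alpha$ and $F$, pick $\gamma\in C_\alpha$ above $\delta$ and above the origins of the members of $F$.
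It suffices to find a sparse lift $e:T_\gamma\to T_\alpha$ with $F\s\im(e)$,
for we can then precompose it with the lift that $(*)_\gamma$ provides for $\delta$ and $\{y\restriction\gamma\mid y\in F\}$.

By $(**)_{\gamma'}$, take a sparse lift $\bar e:T_\gamma\to T_{\gamma'}$ whose image contains $\{y\restriction\gamma'\mid y\in F\}$,
such that $\bar e(x)(\gamma)=1$ for every $x$ that is not below a member of $F$.
Put $e(x):=b^\alpha_{\bar e(x)}$. By \eqref{tail}, $F\s\im(e)$.
Let $\beta\in(\gamma,\alpha]$ be a limit. We check that at most $n$ nodes $x$ satisfy $r(e(x)\restriction\beta)\le\gamma$.

$\br$ If $\beta\le\gamma'$, this holds because $\bar e$ is sparse.

$\br$ If $\beta>\gamma'$ and $\beta\in\acc(C_\alpha)\cup\{\alpha\}$, then $\gamma\in C_\beta$.
By \eqref{tail} at level $\beta$, any such $x$ has $e(x)(\gamma)=0$, and so lies below a member of $F$.

$\br$ Otherwise, apply Claim~\ref{count} to $\beta$ and $\gamma'$, noting that $r(e(x))\le\gamma'$ for all $x$.
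\end{proof}

The construction of the $\kappa$-tree $T$ is complete. By $(*)$, every node has extensions on all higher levels.

\begin{claim}
The $n$-derived trees of $T$ are Souslin, and so is $T$.
\end{claim}
\begin{proof}
Let $\vec w\in T^{(n)}$, and let $A$ be a maximal antichain in $S:=T(\vec w)$.
For $v\in T^{(n)}$, let $B_v$ be the set of limit $\beta$ such that $(v_\beta,\Omega_\beta)=(v,A\restriction\beta)$
and every element of $S\restriction\beta$ is comparable with a member of $A\restriction\beta$.
The last requirement holds on a club, so $B_v$ is stationary.
Enumerate $T^{(n)}$ in order-type $\kappa$. For club many $\alpha$, the set $T^{(n)}\restriction\alpha$ is listed before stage $\alpha$.
So Definition~\ref{proxy}\ref{p3} gives a limit $\alpha>\dom(\vec w)$ such that
$$\sup(\nacc(C_\alpha)\cap B_v)=\alpha\quad\text{for all }v\in T^{(n)}\restriction\alpha.$$

Let $\vec u=(u_0,\dots,u_{n-1})\in S$ have height $\alpha$.
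Pick $\gamma\in C_\alpha$ above $\dom(\vec w)$ and above every $r(u_i)$, and put $v:=\vec u\restriction\gamma$.
Then pick $\delta\in C_\alpha\setminus\gamma$ with $\delta'\in B_v$. By \eqref{tail},
$$\vec u\restriction(\delta+1)=\langle(b^\alpha_{u_i\restriction\gamma}\restriction\delta)\cat\langle0\rangle\mid i<n\rangle.$$
This tuple is in $S\restriction\delta'$, so it is comparable with a member of $A\restriction\delta'=\Omega_{\delta'}$, and the two have a common extension of height $\delta'$.
Thus $F^\alpha_\delta$ consists of the entries of a tuple $\vec y$ that extends both $\vec u\restriction\delta$ and a member of $A$.
As $F^\alpha_\delta\s\im(e^\alpha_\delta)$, \eqref{tail} gives $\vec u\restriction\delta'=\vec y$.
So every element of $S$ of height $\alpha$ properly extends a member of $A$. Hence $A=A\restriction\alpha$, and $|A|<\kappa$.

Next, suppose that $T$ has an antichain of size $\kappa$.
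The level $T_n$ has $2^n$ nodes, so there is $\vec w\in T^{(n)}$ of height $n$ whose first entry lies below $\kappa$ many members of this antichain.
Each of these is the first entry of an element of $T(\vec w)$, so $T(\vec w)$ has an antichain of size $\kappa$, which is impossible.

Finally, in $T$ and in $T(\vec w)$, all sufficiently high nodes split, so a chain of size $\kappa$ would yield an antichain of size $\kappa$.
\end{proof}

\begin{claim}
The $(n+1)$-derived trees of $T$ are special.
\end{claim}
\begin{proof}
For $\alpha\in D$, let $o(\alpha):=\otp(C_\alpha)$ if this is less than $\alpha$, and let $o(\alpha):=0$ otherwise.
For $\vec x\in T^{(n+1)}$ of height $\alpha\in D$, put
$$h(\vec x):=\bigl(o(\alpha),\ \max_{i\le n}r(x_i)\bigr)\in\alpha\times\alpha.$$
We show that the fibers of $h$ are antichains.
Suppose that $\vec x\s\vec y$ have heights $\beta<\alpha$ in $D$, and that $h(\vec x)=h(\vec y)$.

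$\br$ If $\beta\in\acc(C_\alpha)$, then Clauses \ref{p1} and \ref{p2} of Definition~\ref{proxy} give $0<o(\beta)=\otp(C_\alpha\cap\beta)<\otp(C_\alpha)$.
So $o(\beta)\neq o(\alpha)$, a contradiction.

$\br$ Otherwise, let $\gamma:=\max_{i\le n}r(x_i)=\max_{i\le n}r(y_i)$. Then $\gamma\in C_\alpha\cap\beta$, and the $n+1$ nodes $x_0,\dots,x_n$ contradict Claim~\ref{count}.

It remains to turn $h$ into a regressive map, which is done in the usual way (compare \cite[\S4]{BRY26}).
Let $S$ be an $(n+1)$-derived tree, and let $\eta$ be the domain of its least element. We may assume $\min(D)>\eta$.
For $\vec x\in S$ with domain $\alpha$, put $g(\vec x):=\vec x\restriction\max\{\eta,\zeta\}$,
where $\zeta$ is the larger entry of $h(\vec x)$ if $\alpha\in D$, and $\zeta:=\sup(D\cap\alpha)$ otherwise.
Then $g$ sends each non-minimal node of $S$ strictly below itself.
If $g(\vec x)$ has domain $\xi$, then either $h(\vec x)\in(\xi+1)\times(\xi+1)$ or $\dom(\vec x)<\min(D\setminus(\xi+1))$.
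So each fiber of $g$ is covered by fewer than $\kappa$ fibers of $h$ and levels of $S$, all of which are antichains.
\end{proof}
The theorem follows.
\end{proof}

\end{document}
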